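\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{\LARGE\bf From incoming to outgoing lumps \\ in Ward's chiral model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every rational soliton of Ward's chiral model, or of its pseudodual, splits at
large times into finitely many rescaled travelling lumps, whose sizes and positions
follow rational powers of time. This holds for any matrix size and any number and
order of poles. The outgoing lumps are the incoming ones, turned through angles
that these powers determine. Examples show that every rational exponent below one
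occurs for the size of a lump.
\end{abstract}

Ward's integrable chiral model \cite{Ward88} for a unitary $m\times m$ matrix $J$,
and its pseudodual for an anti-Hermitian matrix $\varphi$, are the equations
\begin{equation}
 (J^{-1}J_{x_3})_{x_1}=(J^{-1}J_{x_2})_{x_2}\,,\qquad
 \varphi_{x_1x_3}-\varphi_{x_2x_2}=-[\varphi_{x_1},\varphi_{x_2}]\,,
\end{equation}
where $x_1=(t-x)/2$, $x_2=y$, $x_3=(t+x)/2$. They are linked by
$\varphi_{x_n}=-J^{-1}J_{x_{n+1}}$, and both express the compatibility of
\begin{equation}
 \psi_{x_{n+1}}-\lambda\,\psi_{x_n}=\varphi_{x_n}\,\psi\,,\qquad n=1,2\,.
 \label{lin}
\end{equation}
The lumps of \cite{Ward88}, which come from simple poles of $\psi$ in $\lambda$,
pass each other undeflected. Multiple poles lead to scattering through $\pi/2$ or
$\pi/n$, to expanding rings and to shrinking peaks \cite{Ward95,Ioan96}. General
constructions were given by Anand \cite{Anand} and by Dai and Terng \cite{DT07},
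who left the dynamics for multiple poles as a subject for further study. Dimakis and
M\"uller-Hoissen \cite{DMH07,DMH07b} obtained a large class of solutions from the
matrix KP hierarchy. They found still more involved processes, among them an exchange
of partners, and regarded a classification as out of reach. As far as we know, the
large-time behaviour for multiple poles has only been determined in special
families.\footnote{See \cite{Cole26,McL26} for recent accounts of scattering in this
model and its four-dimensional parent. Much more is known about the peak patterns of
KP-I lumps \cite{YY21,CZ22}. Resolution into solitons has been proved for two related
equations, equivariant wave maps \cite{JL21} and half-wave maps on the line \cite{GL}.}
Is there a law that all these processes obey? We show that there is one, which fixes
the form of the initial and final states and the relation between them.

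Let $\bx=(x_1,x_2,x_3)$ and
\begin{equation}
 \omega_\bx(\lambda):=x_1+\lambda x_2+\lambda^2x_3\,.
\end{equation}
By a \emph{soliton} we mean a solution of (\ref{lin}) that is a finite sum
$\psi=I+\sum_{\mu,l}\psi_{\mu l}(\bx)(\lambda-\mu)^{-l}$, with $l\geq1$, non-real
constants $\mu$ and rational coefficients $\psi_{\mu l}$, and satisfies
$\psi(\bar\lambda)^\dagger\psi(\lambda)=I$. The fields are read off from
$\psi^{-1}=I+\varphi/\lambda+O(\lambda^{-2})$ and
$J=\psi^{-1}|_{\lambda=0}$.\footnote{Since $\det\psi$ is a quotient of Blaschke
products with fixed zeros, $\mathrm{tr}\,\varphi$ and $\det J$ are constant. A trivial
normalisation therefore leads to $su(m)$ and $SU(m)$.}

This includes the solutions constructed in \cite{DT07}, which are shown there to
exhaust the finite energy solutions with $\psi$ rational in $\lambda$. It also
includes the lump solutions $\varphi=-V^\dagger T(X-K)^{-1}V$ of theorem~1 in
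\cite{DMH07b}. There $P,T,K,V$ are constant, $T^\dagger=-T$,
$[P,K]=Q:=-VV^\dagger T$, $[X,P]=0$, $X_{x_{n+1}}=X_{x_n}P$, and
$Y^\dagger=TYT^{-1}$ for $Y=P,K,X$. For $\Phi=(X-K)^{-1}$ these conditions give
$\Phi_{x_{n+1}}=\Phi_{x_n}(P+Q\Phi)$ and $[P,\Phi]=\Phi Q\Phi$. The first identity
implies (\ref{lin}), and the second the reality condition, for
\begin{equation}
 \psi=I+V^\dagger T\,\Phi\,(\lambda-P)^{-1}V\,.
\end{equation}
So we have a soliton whenever $X$ is rational and $P$ has no real eigenvalue,
whatever the Jordan form of $P$.

A \emph{lump} with parameter $p$, $\Im p>0$, is a non-constant soliton that depends on
$\bx$ only through $w=\omega_\bx(p)$ and $\bar w$. We write its field as $\varphi(w)$.
It may have several peaks, and it moves rigidly with the velocity
\begin{equation}
 v(p)=(1-|p|^2,\,-2\Re p)/(1+|p|^2)\,,
\end{equation}
while $w$ is a complex coordinate in its rest frame. For $p=i$ it is a harmonic map of
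the sphere into $U(m)$, a uniton in the sense of \cite{Uhl89}. Each soliton has a
\emph{degree}, a non-negative integer defined before lemma~\ref{lem:deg} below. For
$t<0$ we set
\begin{equation}
 t^\kappa:=e^{i\pi\kappa}\,|t|^\kappa\,. \label{branch}
\end{equation}

\begin{theorem}\label{thm}
Every soliton is smooth on $\R^3$, and its field $\varphi$ tends to a constant
$\varphi_\infty$ at spatial infinity. There are finitely many lumps $\varphi_j$, with
parameters $p_j$ and with degrees adding up to that of the soliton, rational numbers
$\beta_j<1$, and complex functions $c_j(t)=o(|t|)$, given for large $t$ of either sign
by a convergent Puiseux series in $1/|t|$, such that the following holds.
\begin{enumerate}
\item[(i)] Let $w_j:=(\omega_\bx(p_j)-c_j(t))/t^{\beta_j}$. For some $\delta>0$, both
as $t\to+\infty$ and as $t\to-\infty$,
\begin{equation}
 \Big\|\varphi-\varphi_\infty-\sum_j\big(\varphi_j(w_j)-\varphi_j(\infty)\big)
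 \Big\|_{L^\infty}
 +\Big\|\nabla\varphi-\sum_j\nabla_0\,\varphi_j(w_j)\Big\|_{L^2}
 =O(|t|^{-\delta})\,. \label{res}
\end{equation}
The norms refer to the $xy$-plane, $\nabla$ is the space-time gradient, and $\nabla_0$
is the same with $c_j(t)$ and $t^{\beta_j}$ held fixed. The corresponding estimate
holds for $J$.
\item[(ii)] If $j\neq l$, $p_j=p_l$ and $\beta_j=\beta_l$, then
$|c_j-c_l|/|t|^{\beta_j}\to\infty$.
\item[(iii)] If $c_j\sim C\,t^\kappa$ as $t\to+\infty$, with $C\neq0$, then also as
$t\to-\infty$. The same is true of $c_j-c_l$ whenever $p_j=p_l$.
\end{enumerate}
\end{theorem}

The \emph{same} lumps appear at both ends, so there is neither fusion nor fission, and
no energy is left between them. By (\ref{branch}), a lump of size $|t|^\beta$ arrives
turned by $\pi\beta$ against its final orientation. If two lumps with a common velocity
are a distance of order $|t|^\kappa$ apart, the line joining them arrives turned by
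$\pi\kappa$. The familiar $\pi/n$ scattering is the case $\kappa=1/n$.

For the proof we describe solitons by rational curves in Grassmannians. The degree of
these curves controls the energy, which yields a decomposition along a sequence of
times. Real algebraic geometry extends it to all large $t$. Finally we continue the
world lines through complex times to negative $t$ and move them back into real
space-time. The tool for the first and the last of these steps is the following
substitution rule.

Let $A$ be an endomorphism of a finite-dimensional complex vector space $H$, with a
single eigenvalue $p$. An \emph{invariant curve} is a holomorphic family $L(\xi)$ of
$A$-invariant subspaces of $H$, of dimension $d$ say, where $\xi$ runs through an open
subset of $\C$. Let $s(\lambda)$ be holomorphic at $p$, with $s_0:=s(p)$ in this
subset. For a germ $f=\sum_af_a(\xi)h_a$ at $s_0$, where $(h_a)$ is a basis of $H$, put
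\begin{equation}
 f[s]:=\sum_a(f_a\circ s)(A)\,h_a
 =\sum_{l\geq0}\frac{1}{l!}\,(s(A)-s_0)^l\,f^{(l)}(s_0)\,. \label{subst}
\end{equation}
The last sum is finite. Let $L[s]$ be the space of all $f[s]$ with $f$ a germ of a
section of $L$.

\begin{lemma}\label{lem:sub}
(a) $L[s]$ is $A$-invariant, has dimension $d$, and depends holomorphically on
finitely many Taylor coefficients of $s$. If $L_\nu\to L$ locally uniformly, then
$L_\nu[s]\to L[s]$ locally uniformly in these coefficients.

(b) If $M(u)=L[s(u,\cdot)]$ with $s(u,\lambda)$ holomorphic, then
$M[r]=L[s(r(\cdot),\cdot)]$.
\end{lemma}

\begin{proof}
The map $f\mapsto f[s]$ commutes with $A$ and is onto $H$. Its kernel consists of the
multiples of $\xi-s(A)$, since it annihilates them and $f-f[s]$ is such a multiple.
Hence $H/L[s]$ is the cokernel of $\xi-s(A)$ on the germs of sections of the bundle
$H/L$. These form a free module over the ring of scalar germs, so the dimension of the
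cokernel is the order of vanishing of the determinant. As $s(A)-s_0$ is nilpotent, the
determinant is $(\xi-s_0)^{\dim H-d}$. Thus $\dim L[s]=d$.

$L[s]$ is spanned by the vectors $A^lf[s]$, with $l<\dim H$ and $f$ in a local basis
of sections of $L$. They depend holomorphically on $s$ and continuously on that basis,
and their rank is constant. This proves (a). In (b), $g(u)=f[s(u,\cdot)]$ is a section
of $M$ for each section $f$ of $L$, and $g[r]=f[s(r(\cdot),\cdot)]$. This gives one
inclusion, and the dimensions agree.
\end{proof}

Now let $\psi$ be a soliton. Dividing it by a scalar Blaschke product only adds a
constant to $\varphi$ and changes $J$ by a phase. We may therefore assume that
$\Theta:=\psi^{-1}$ and $B\psi$ have no poles in the upper half-plane, where
$B=\prod_p\big((\lambda-p)/(\lambda-\bar p)\big)^k$, with some $k$ and a finite set of
points $p$ of that half-plane. With $\cH$ the Hardy space of $\C^m$-valued functions
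on it, we set
\begin{equation}
 H:=\cH/B\cH=\bigoplus_pH_p\,,\qquad H_p=\C^m[\lambda]/(\lambda-p)^k\,,\qquad
 \Lambda(\bx):=\Theta\cH/B\cH\,.
\end{equation}
Let $A$ be multiplication by $\lambda$ on $H$, and $\Pi(\bx)$ the orthogonal projector
onto $\Lambda(\bx)$. A derivative of $\Lambda$ is, as usual, a linear map
$\Lambda\to H/\Lambda$.\footnote{This is Segal's Grassmannian model of harmonic maps
\cite{Segal}, with time included. Proposition~\ref{prop} is a version of the known
descriptions of solitons by holomorphic data \cite{Ward90,Anand,DT07}. We prove it in
the form needed for taking limits.}

\begin{proposition}\label{prop}
The solitons so normalised correspond to the families of rational invariant curves
$L_p$ in $H_p$, via
\begin{equation}
 \Lambda(\bx)=\bigoplus_p\Lambda_p(\bx)\,,\qquad\Lambda_p(\bx)=L_p[\omega_\bx]\,.
 \label{curves}
\end{equation}
The fields $\varphi$ and $J$ are fixed affine functions of $\Pi$, and $\Pi$ is rational
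and smooth on $\R^3$.
\end{proposition}

\begin{proof}
By the Beurling-Lax theorem \cite{Lax59}, each $A$-invariant subspace of $H$ is
$\Theta\cH/B\cH$ for a unique rational inner matrix $\Theta$ that divides $B$ and has
$\Theta(\infty)=I$. Identify $H$ with $\cH\ominus B\cH$. For $h\in\C^m$ we have
$(1-B)h=(I-\Theta)h+(\Theta-B)h$, where the first term is orthogonal to $\Theta\cH$ and
the second lies in it. Hence $\Theta h=Bh+\Pi\big((1-B)h\big)$, so $\Theta$, $\varphi$
and $J$ are affine in $\Pi$. Since conversely $\Lambda$ is the range of $\Theta$ acting
on $H$, $\Theta$ is rational in $\bx$ iff $\Lambda$ is.

The system (\ref{lin}) says that $\Theta^{-1}(\Theta_{x_{n+1}}-\lambda\Theta_{x_n})$
does not depend on $\lambda$. This rational function is bounded at infinity and
anti-Hermitian for real $\lambda$, so it is constant iff it is regular at the points
$p$. That means that $\partial_{x_{n+1}}-A\,\partial_{x_n}$ preserves the sections of
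$\Lambda$, i.e.
\begin{equation}
 \Lambda_{x_2}=A\,\Lambda_{x_1}\,,\qquad\Lambda_{x_3}=A^2\Lambda_{x_1}\,. \label{gr}
\end{equation}
The expression (\ref{curves}) solves (\ref{gr}), because
$\partial_{x_n}f[\omega_\bx]=A^{n-1}f'[\omega_\bx]$. It is real-analytic by
lemma~\ref{lem:sub}, and rational because $L_p$ is generically spanned by polynomial
sections.

Conversely, let $\Lambda_p$ be a component of a rational solution of (\ref{gr}),
regular at $\bx_0$. Then $\xi\mapsto\Lambda_p(\bx_0+(\xi,0,0))$ extends to a rational
invariant curve $L$. In a chart of the Grassmannian, (\ref{gr}) determines all Taylor
coefficients at $\bx_0$ from those along this line. Hence
$\Lambda_p=L[\omega_\bx-\omega_{\bx_0}]$, which is (\ref{curves}) with
$L_p(\xi)=L[\xi-\omega_{\bx_0}]$.
\end{proof}

The curve $u\mapsto L_p(1/u)$ is holomorphic at $0$, and substitution of
$1/\omega_\bx$ in it gives $\Lambda_p$. The Taylor coefficients of $1/\omega_\bx$ at
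$p$ are homogeneous in $\bx$ of degree $-1$. In a chart around $L_p(\infty)$ we thus
have, for $l=0,1$ and any fixed $C$,
\begin{equation}
 \nabla^l\big(\Lambda_p-L_p(\infty)\big)=O(|\bx|^{-1-l})\qquad
 \mbox{as }|\bx|\to\infty\mbox{ with }|\bx|\leq C\,|\omega_\bx(p)|\,. \label{decay}
\end{equation}
This applies on each plane of constant $t$ and proves the first sentence of the
theorem. We define the degree of the soliton as $N:=\sum_p\deg L_p$, where $\deg$
refers to the Pl\"ucker embedding. It vanishes only for constant
solitons.\footnote{That the energy of time-dependent unitons is topological was found
in \cite{IM04,DP06}. What we need here is the pointwise inequality (\ref{coerc}).}

\begin{lemma}\label{lem:deg}
The Grassmannian carries a closed $2$-form with integral periods whose pull-back
$\varrho\,dy\wedge dx$ to a plane of constant $t$ satisfies, for every solution
(\ref{curves}),
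\begin{equation}
 C^{-1}|\nabla\Pi|^2\leq\varrho\leq C\,|\nabla\Pi|^2\,,\qquad
 \int\varrho\,dx\,dy=N\,, \label{coerc}
\end{equation}
where $C$ depends only on $H$ and $A$.
\end{lemma}

\begin{proof}
The eigenvalues of $A$ lie in the upper half-plane. By rescaling a Jordan basis we find
a second Hermitian product on $H$, antilinear in the first slot, with
$\Im\langle h,Ah\rangle\geq\epsilon\langle h,h\rangle$ for some $\epsilon>0$. The
quotients $H/\Lambda\cong\Lambda^\perp$ inherit this inequality. We take the
Fubini-Study form of this product. With $\zeta=\Lambda_{x_1}$, (\ref{gr}) gives
$\Lambda_y=A\zeta$, $\Lambda_x=(A^2-1)\zeta/2$ and $\Lambda_t=(A^2+1)\zeta/2$, so that
\begin{equation}
 \varrho=\frac1\pi\,\Im\langle\Lambda_y,\Lambda_x\rangle
 =\frac1{2\pi}\,\Im\big(\langle A\zeta,A^2\zeta\rangle+\langle\zeta,A\zeta\rangle\big)
 \geq\frac{\epsilon}{2\pi}\,\langle\zeta,\zeta\rangle\,.
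\end{equation}
The inequalities follow, since all metrics on the Grassmannian are equivalent.

By (\ref{decay}), $\Lambda$ extends to a Lipschitz map of the compactified plane, so
the integral is a homotopy invariant. It is additive in the components $\Lambda_p$.
Replacing $\omega_\bx(\lambda)$ by $\omega_\bx(p+\theta(\lambda-p))$,
$0\leq\theta\leq1$, deforms $\Lambda_p$ into $L_p(\omega_\bx(p))$. Since
$(y,x)\mapsto\omega_\bx(p)$ is an orientation-preserving affine map, this component
contributes $\deg L_p$.
\end{proof}

Next we fix a non-constant soliton and look at it on varying scales. A \emph{frame} is
a sequence, or a one-parameter family, of points $\ba\in\R^3$ and scales $\rho>0$. It
has the \emph{limit} $\Lambda^\infty$, a solution of the form (\ref{curves}), if
$\Lambda(\ba+\rho\,\bx)\to\Lambda^\infty(\bx)$ together with first derivatives, locally
uniformly outside finitely many timelike lines.

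\begin{lemma}\label{lem:cpt}
Each frame has a subsequence with a limit $\Lambda^\infty$ such that, on the plane
$t=0$, the densities of the rescaled solutions converge vaguely to the density
$\varrho^\infty$ of $\Lambda^\infty$ plus finitely many point masses of integer weight.
\end{lemma}

\begin{proof}
By (\ref{coerc}) the rescaled solutions have degree $N$. The Pl\"ucker coordinates of
each of their curves are thus polynomials of degree at most $N$. We normalise the
vector of their coefficients and pass to a convergent subsequence. Away from the common
zeros of the limiting polynomials, the curves converge locally uniformly to a rational
invariant curve. Lemma~\ref{lem:sub} gives convergence of the solutions, with all
derivatives, outside finitely many lines $\omega_\bx(p)=\mathrm{const}$.

Consider a small disc around a point where such a line meets the plane. Its images
under the rescaled solution and under $\Lambda^\infty$ can be joined along their
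boundaries by a cylinder of area $o(1)$ to form a closed surface. So the two integrals
over the disc differ by an integer plus $o(1)$. This integer is bounded, hence constant
along a subsequence.
\end{proof}

Consider frames whose points lie at the same times $t$, where $|t|\to\infty$. We call
two of them \emph{separated} if
\begin{equation}
 \rho_j/\rho_l+\rho_l/\rho_j+|\ba_j-\ba_l|/\rho_j \label{sep}
\end{equation}
tends to infinity. A \emph{system} is a finite set of pairwise separated frames with
non-constant limits $\Lambda^j$, of degrees $N_j$. Let $D_j^\epsilon$ be the set of
points with $|\bx|\leq1/\epsilon$ and distance at least $\epsilon$ from the exceptional
lines of the $j$th frame. For each $\epsilon>0$, a system eventually satisfies the
following conditions, to which we refer as $(C_\epsilon)$.
\begin{enumerate}
\item $|t|$ and the expressions (\ref{sep}), for $j\neq l$, are at least $1/\epsilon$.
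\item On $D_j^\epsilon$, $\Pi(\ba_j+\rho_j\bx)-\Pi^j(\bx)$ and its first derivatives
are bounded by $\epsilon^2$.
\item The plane regions $E_j:=\ba_j+\rho_j\,(D_j^\epsilon\cap\{t=0\})$ are pairwise
disjoint.
\end{enumerate}
Only the last condition needs an argument. If $E_j$ and $E_l$ meet along a subsequence,
separation allows us to assume $\rho_l/\rho_j\to0$. Then for any fixed $R$ the ball of
radius $R\rho_l$ around $\ba_l$ eventually lies in $\ba_j+\rho_jD_j^{\epsilon/2}$, where
$\nabla\Pi=O(1/\rho_j)$. This would make $\Lambda^l$ constant.

Let $\tilde\varrho^{\,j}$ and $\tilde\Pi^j$ be the density and the projector of
$\Lambda^j((\bx-\ba_j)/\rho_j)$. By $(C_\epsilon)$ and (\ref{decay}), on the plane of
time $t$,
\begin{equation}
 \|1_{E_j}\varrho-\tilde\varrho^{\,j}\|_{L^1}
 +\|1_{E_j}\nabla\Pi-\nabla\tilde\Pi^j\|_{L^2}=O(\epsilon)\,. \label{local}
\end{equation}
The integral of $\varrho$ outside the regions $E_j$ is therefore
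$N-\sum_jN_j+O(\epsilon)$, and $\sum_jN_j\leq N$. If equality holds we call the system
\emph{complete}. In that case (\ref{coerc}) and (\ref{local}) show that $(C_\epsilon)$
implies
\begin{equation}
 \Big\|\nabla\Pi-\sum_j\nabla\tilde\Pi^j\Big\|_{L^2}^2=O(\epsilon)\,. \label{L2}
\end{equation}

\begin{lemma}\label{lem:seq}
A complete system exists along some sequence of times $t\to+\infty$.
\end{lemma}

\begin{proof}
We use the usual extraction of bubbles (cf.\ \cite{BC85}). Starting with the empty
system, it suffices to enlarge any incomplete system, passing to subsequences freely.
Let $\epsilon\to0$ so slowly that $(C_\epsilon)$ holds, and let $\mu$ be the measure
$\varrho\,dx\,dy$ restricted to the complement of the $E_j$. Its mass tends to a
positive integer. Choose $\rho$ such that the largest $\mu$-mass of a disc of radius
$\rho$ is $1/2$, and let $\ba$ be the centre of such a disc. We apply
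lemma~\ref{lem:cpt} to this frame. The rescaled measures $\mu$ have a vague limit
$\mu^\infty\neq0$ without atoms of weight greater than $1/2$.

By (\ref{local}), $\mu^\infty$ is $\varrho^\infty$ plus integer point masses, minus the
limits of the $\tilde\varrho^{\,j}$ in the new frame. If the $j$th frame is separated
from the new one, this limit is zero or a point mass of weight $N_j$. Otherwise, which
can happen for at most one $j$, $\Lambda^\infty$ is a translated and dilated copy of
$\Lambda^j$ and the limit is $\varrho^\infty$. In either case the atoms of $\mu^\infty$
have integer weight, so there are none. In the second case we would get
$\mu^\infty=0$. Hence the new frame is separated from all the others, and
$\varrho^\infty dx\,dy=\mu^\infty\neq0$.
\end{proof}

We also need three facts about semialgebraic sets \cite{BCR,vdD}. A set defined by
polynomial inequalities and quantifiers over real variables is semialgebraic. A
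semialgebraic family of non-empty sets has a semialgebraic section. A semialgebraic
function of one variable $\tau$ is, for large $\tau$, a convergent Puiseux series, i.e.\
a Laurent series in some $\tau^{-1/r}$ with finite principal part.

\begin{proof}[Proof of theorem~\ref{thm}]
\emph{Step 1. From a sequence to all large times.}
Fix the limits $\Lambda^j$ and the exceptional lines provided by lemma~\ref{lem:seq}.
As $\Pi$ and $\Pi^j$ are rational, $(C_\epsilon)$ is a semialgebraic condition on
$\epsilon$, the time $\tau>0$, the points $\ba_j$ in the plane $t=\tau$, and the scales
$\rho_j$. It can be met for each $\epsilon>0$, hence by semialgebraic functions of
$\epsilon$. The function $\tau(\epsilon)\geq1/\epsilon$ is continuous and strictly
monotone for small $\epsilon$. Inverting it, we obtain a complete system
$(\ba_j(\tau),\rho_j(\tau))$ of Puiseux series, defined for all large $\tau$. After a
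constant dilation of $\Lambda^j$, we may replace $\rho_j$ by its leading power
$\tau^{\beta_j}$.

\emph{Step 2. The limits are lumps.}
Consider one of the frames, $(\ba(\tau),\tau^\beta)$, and put
$G(\tau,\bx)=\Pi(\ba(\tau)+\tau^\beta\bx)$. For fixed $\bx$ this is a bounded Puiseux
series in $\tau$, so that
\begin{equation}
 \tau\,G_\tau=\big(\tau^{1-\beta}\ba'(\tau)+\beta\,\bx\big)\cdot\nabla G
 \longrightarrow0\,. \label{euler}
\end{equation}
Suppose that $\tau^{1-\beta}\ba'$ has a finite limit $\bfe$. The time component of
$\ba'$ is $1$, so $\beta\geq1$. By (\ref{euler}), $\Pi^j$ is constant along the rays
issuing from $-\bfe/\beta$. Being continuous at that point, it is constant, which is
excluded.

Hence $|\tau^{1-\beta}\ba'|\to\infty$, and $\Pi^j$ is invariant under translations in
the limiting direction $\bfe$ of $\ba'$. By (\ref{gr}) this means
$\omega_\bfe(A)\Lambda^j_{x_1}=0$. A component $\Lambda^j_p$ can thus be non-constant
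only if $\omega_\bfe(p)=0$. The polynomial $\omega_\bfe$ is real, so there is exactly
one such $p=p_j$, and $\omega_\bfe$ is a multiple of $(\lambda-p)(\lambda-\bar p)$.
Then $\bfe$ is timelike, with velocity $v(p)$, and we normalise its time component to
$1$. It follows that $\ba'\to\bfe$, that $\beta<1$, and that
\begin{equation}
 \ba(\tau)=\tau\,\bfe+O(\tau^\alpha) \label{alpha}
\end{equation}
with a rational $\alpha\in(0,1)$, which we choose the same for all frames. For $t>0$ we
define $c_j(t):=\omega_{\ba(t)}(p)$.

Let $\hat L$ be the curve of $\Lambda^j_p$. Since $(A-p)\,d/d\xi$ preserves its
sections, all terms of the Taylor sum in (\ref{subst}) lie in $\hat L(s(p))$. Therefore
\begin{equation}
 \hat L[s]=\hat L(s(p)) \label{static}
\end{equation}
for every $s$, and $\Lambda^j$ is a lump with parameter $p$. By (\ref{decay}), its
components with $p'\neq p$ equal $L_{p'}(\infty)$. These are also the limits of the
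$\Lambda_{p'}$ in any frame with centre $t\,\bfe+o(|t|)$ and scale $o(|t|)$ as
$t\to-\infty$. In the next step we may thus confine ourselves to $\Lambda_p$.

\emph{Step 3. From the future to the past.}
The Puiseux series extend to large complex $\tau$, $|\arg\tau|<2\pi$, where
(\ref{alpha}) remains valid and may be differentiated. Put
\begin{equation}
 \Gamma(\tau,\lambda):=\omega_{\ba(\tau)}(\lambda)\,,\qquad
 M(\xi,\tau):=L_p[\,\Gamma(\tau,\cdot)+\tau^\beta\xi\,]\,.
\end{equation}
Using polynomial sections of $L_p$, we obtain Pl\"ucker coordinates of $M$ that are
polynomials in $\xi$ with Puiseux series as coefficients. After division by the highest
power of $\tau$ that occurs, they converge, uniformly in $\arg\tau$, to polynomials that
are not all zero. So $M$ has a limit, which we identify by taking $\tau$ and $\xi$ real:
\begin{equation}
 M(\xi,\tau)\longrightarrow\hat L(\xi)\qquad\mbox{as }|\tau|\to\infty\,, \label{Mlim}
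\end{equation}
locally uniformly in $\xi$ outside a finite set.

Now let $t<0$, with $\arg t=\pi$. The point $\ba(t)$ is in general not real. We correct
it along a complex null direction orthogonal to the world line. Let $q=q(\tau)$ be the
zero of $\Gamma_\tau(\tau,\cdot)$ near $p$, so that $q-p=O(|\tau|^{\alpha-1})$ and
$q'=O(|\tau|^{\alpha-2})$. We look for complex numbers $\tau,\gamma$ and a \emph{real}
point $\bb$ of time $t$ with
\begin{equation}
 \omega_\bb(\lambda)=\Gamma(\tau,\lambda)+\gamma\,(\lambda-q(\tau))^2\,. \label{b}
\end{equation}
A point is real iff its time is real and
$\omega_\bb(\bar p)=\overline{\omega_\bb(p)}$. The conditions are therefore
\begin{equation}
 \tau+\gamma\,(1+q^2)=t\,,\qquad
 \Gamma(\tau,\bar p)+\gamma\,(\bar p-q)^2
 =\overline{\Gamma(\tau,p)+\gamma\,(p-q)^2}\,.
\end{equation}
For $u=(\tau-t,\gamma)$ we write them as
\begin{equation}
 \big(\tau-t+(1+p^2)\gamma,\;(\bar p-p)^2\gamma\big)=F(u)\,. \label{fix}
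\end{equation}
The left side is an invertible linear function of $u$. By (\ref{alpha}),
$\Gamma(\tau,p)$ and $\Gamma(\tau,\bar p)$ are $O(|\tau|^\alpha)$, with derivatives
$O(|\tau|^{\alpha-1})$. Hence $F(0)=O(|t|^\alpha)$, and on a ball $|u|\leq C|t|^\alpha$
the Lipschitz constant of $F$ is $O(|t|^{\alpha-1})$. For a large fixed $C$ and all
large $|t|$, the contraction principle gives a unique solution in this ball. As the
conditions involve only branches of algebraic functions, $\bb(t)$ is semialgebraic. For
$t<0$ we define $c_j(t):=\omega_{\bb(t)}(p)$, which is $O(|t|^\alpha)$.

The correction may be much larger than the size of the lump. Nevertheless it does not
change the limit, because it amounts to a $\lambda$-dependent shift of $\tau$. Indeed,
for $\lambda$ in a small fixed disc around $p$ and $|h|\leq|t|/2$,
\begin{equation}
 \Gamma(\tau+h,\lambda)-\Gamma(\tau,\lambda)
 =h\,(\lambda-q)\,U(\lambda)+h^2\,W(h,\lambda)\,,
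\end{equation}
where $U$ and $W$ are holomorphic, $U$ is bounded away from zero, and
$W=O(|t|^{\alpha-2})$. With $h=(\lambda-q)g$, the right side equals
$\gamma(\lambda-q)^2$ provided that $gU+g^2W=\gamma$. By Rouch\'e's theorem this
equation has a unique solution in a disc $|g|\leq C'|t|^\alpha$, and it is holomorphic
in $\lambda$. Consequently
\begin{equation}
 \omega_\bb(\lambda)=\Gamma\big(t\,(1+\sigma(\lambda)),\lambda\big)\,,\qquad
 \sigma:=(\tau+h)/t-1=O(|t|^{\alpha-1})\,.
\end{equation}

By (\ref{Mlim}), the invariant curves $\vartheta\mapsto M(\xi,t(1+\vartheta))$,
$|\vartheta|<1/2$, converge to the constant curve $\hat L(\xi)$. We substitute
$\vartheta=\sigma(\lambda)$ and obtain from lemma~\ref{lem:sub}
\begin{equation}
 L_p[\,\omega_\bb+t^\beta(1+\sigma)^\beta\xi\,]\longrightarrow\hat L(\xi)\,,
\end{equation}
locally uniformly in $\xi$ outside a finite set. A second substitution,
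$\xi=e^{-i\pi\beta}(1+\sigma)^{-\beta}\omega_\bx$, together with (\ref{static}), gives
\begin{equation}
 \Lambda_p\big(\bb(t)+|t|^\beta\bx\big)\longrightarrow
 \hat L\big(e^{-i\pi\beta}\omega_\bx(p)\big)\qquad\mbox{as }t\to-\infty\,,
 \label{past}
\end{equation}
with all derivatives, outside finitely many timelike lines. So the limit of the frame
$(\bb(t),|t|^\beta)$ is the $j$th lump, turned as prescribed by (\ref{branch}).

\emph{Step 4. Relative positions.}
Let $p_j=p_l=p$ and $c_j-c_l\sim Ct^\kappa$ as $t\to+\infty$. Then
$\ba_j-\ba_l=O(|\tau|^\kappa)$ and $q_j-q_l=O(|\tau|^{\kappa-1})$, also for complex
$\tau$. The two functions $F$ in (\ref{fix}) differ by $O(|t|^\kappa)$, and so do the
two solutions $u$. By (\ref{b}), for $t<0$ the difference $c_j-c_l$ is the sum of
\begin{align*}
 \Gamma_j(\tau_j,p)-\Gamma_l(\tau_j,p)&=C\,t^\kappa\,(1+o(1))\,,\\
 \Gamma_l(\tau_j,p)-\Gamma_l(\tau_l,p)&=O(|t|^{\kappa+\alpha-1})\,,\\
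 \gamma_j\,(p-q_j(\tau_j))^2-\gamma_l\,(p-q_l(\tau_l))^2&=O(|t|^{\kappa+2\alpha-2})\,.
\end{align*}
Thus $c_j-c_l\sim Ct^\kappa$ as $t\to-\infty$. The argument also applies with the
straight line $\tau\bfe$ in place of $\ba_l$, for which $c_l=0$. This proves (iii).

For $t\to+\infty$, (ii) expresses the separation of the frames, and (iii) carries it
over to $t\to-\infty$. Frames with different $p_j$ or different $\beta_j$ are separated
in any case. Hence the frames $(\bb_j(t),|t|^{\beta_j})$ form a system, and by
(\ref{past}) it is complete.

\emph{Step 5. The remainder.}
At either end, the pairs $(t,\epsilon)$ for which our system satisfies $(C_\epsilon)$
form a semialgebraic set, which for each $\epsilon$ contains all large $|t|$. So
$(C_\epsilon)$ holds with a semialgebraic $\epsilon(t)\to0$, and such a function decays
like a power of $|t|$. Since $\varphi$ and $J$ are affine in $\Pi$, (\ref{L2}) gives
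the $L^2$ estimate in (\ref{res}).

Let $R$ be the function in the first norm in (\ref{res}), and $\partial R$ its spatial
gradient. $R$ is semialgebraic. For fixed $t$ it vanishes at infinity and $\partial R$
is bounded. Hence there is an $n$ such that $|\partial R|\leq|t|^n$ everywhere and
$|R|\leq1/|t|$ outside the disc of radius $|t|^n$. Starting at a point of this disc, we
integrate along rays of length $2|t|^n$ and average over their directions. With $r$ the
distance from the point, this yields
\begin{equation}
 |R|\leq\frac1{|t|}+\frac1{2\pi}\int_{r<2|t|^n}\frac{|\partial R|}{r}\,dx\,dy
 \leq\frac2{|t|}+C\,\|\partial R\|_{L^2}\sqrt{\log|t|}\,,
\end{equation}
where we split the integral at $r=|t|^{-n-1}$ and used the Cauchy-Schwarz inequality.
After decreasing $\delta$, this is the $L^\infty$ estimate. The same argument applies
to $J$.
\end{proof}

The proof also tells us how to find the lumps of a given soliton. It suffices to
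exhibit separated frames, given by Puiseux series, whose limiting curves have positive
degrees adding up to $N$. Since $\sum_jN_j\leq N$ for every system, no further lump can
then be hidden on another scale. If $k=1$, then $\Lambda_p=L_p(\omega_\bx(p))$ and we
recover the trivial scattering of \cite{Ward88}, with $\beta_j=0$ and $c_j=0$.

In the following examples $m=2$ and the only point $p$ is $i$. With
$z=(i-\lambda)/(i+\lambda)$ we have $H=(\C[z]/z^k)^2$ and
\begin{equation}
 (1+z)^2\,\omega_\bx=w+2tz+\bar wz^2\,,\qquad w=-x+iy\,.
\end{equation}
By lemma~\ref{lem:sub}(b) we may use $\eta=(1+z)^2\xi$ as the variable of the curves.
A homotopy as in lemma~\ref{lem:deg} shows that this does not affect degrees. A
polynomial $f(\eta,z)$ defines an invariant curve, the graph of multiplication by $f$
on $\C[z]/z^k$. Then $\Lambda$ is the graph of $f(w+2tz+\bar wz^2,z)$. This is a lower
triangular $k\times k$ Toeplitz matrix, and its minors are the Pl\"ucker coordinates.

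\vskip.1cm
\noindent
\textbf{Example~1.} Let $f=\eta^n$, so that $N=nk$. In the frame with centre $w=0$ and
scale $t^\beta$, $\beta<1$, the curve is the graph of $(t^\beta\eta+2tz)^n$. An
$r\times r$ minor is a constant multiple of
\begin{equation}
 \eta^{nr-e}\;t^{\beta nr+(1-\beta)e}\,,
\end{equation}
where $e$ is the sum of its row indices minus the sum of its column indices. We have
$e\leq r(k-r)$, with equality only for the lower left corner. There the constant is
$2^e\det\big(\binom{n}{k-r+a-b}\big)_{a,b=1}^r$. By the dual Jacobi-Trudi formula, this
determinant is the Schur polynomial of a rectangle with $k-r$ rows and $r$ columns,
evaluated at $n$ ones. It is positive if $k-r\leq n$. Now let
\begin{equation}
 N_j=n+k+1-2j\,,\qquad\beta_j=1-\frac{n}{N_j}\,,\qquad j=1,\ldots,\min(n,k)\,.
\end{equation}
For $\beta=\beta_j$, the strictly concave function $\beta nr+(1-\beta)r(k-r)$ takes
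equal values at $r=k-j$ and $r=k-j+1$. These two corner minors therefore dominate all
other minors. Their ratio is a multiple of $\eta^{N_j}$, so the limit has degree $N_j$.
As $\sum_jN_j=nk$, the system is complete.

The solution is thus a tower of $\min(n,k)$ concentric lumps, of sizes
$|t|^{\beta_j}$.\footnote{For $k=2$ and $n=1,2$ the exponents are $1/2$, respectively
$1/3$ and $-1$, in agreement with \cite{Ioan96}. Towers for the non-integrable wave map
equation have been constructed in \cite{HK26}.}
\emph{Every rational $\beta<1$ occurs.} Writing $1-\beta=n/d$ with positive integers
$n,d$, take $k=|d-n|+1$, and $j=1$ if $d\geq n$, $j=k$ otherwise. So the restriction on
the $\beta_j$ in theorem~\ref{thm} is sharp, already for $su(2)$.
\hfill $\square$

\vskip.1cm
\noindent
\textbf{Example~2.} Let $k=3$ and $f=\eta+z^2\eta^{n-1}$ with $n\geq5$, so that $N=n$.
Consider the $n$ frames with scale $1$ and centres $w=c$, where $c^n=4t^2$. In such a
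frame the curve is the graph of
\begin{equation}
 (c+\eta)+2t\,z+g\,z^2\,,\qquad g:=\bar c+(c+\eta)^{n-1}\,.
\end{equation}
Two of the minors are $g=c^{n-1}+O(|c|^{n-2})$ and
$4t^2-(c+\eta)g=-n\,c^{n-1}\eta+O(|c|^{n-2})$. All others are $O(|c|^{n/2+1})$ and hence
negligible. Each frame has a limit of degree one, so the system is complete. We obtain
$n$ simple lumps of constant size at the corners of a regular polygon of radius
$|2t|^{2/n}$. Here $\kappa=2/n$, and the polygon is turned into itself. In contrast to
$\pi/n$ scattering, the lumps leave along the rays on which they arrived.
\hfill $\square$
\vskip.1cm

Theorem~\ref{thm} leaves room for very complicated behaviour at finite times, as in the
exchange process of \cite{DMH07b}, but such a process always ends with the lumps it
began with. We have not determined which collections of lumps and exponents can occur
together. Nor does the argument cover solutions with radiation, since it relies on
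rationality.

\small
\begin{thebibliography}{99}
\bibitem{Ward88} R.S. Ward, Soliton solutions in an integrable chiral model in $2+1$
dimensions, J. Math. Phys. \textbf{29} (1988) 386.
\bibitem{Ward95} R.S. Ward, Nontrivial scattering of localized solitons in a
$(2+1)$-dimensional integrable system, Phys. Lett. A \textbf{208} (1995) 203.
\bibitem{Ioan96} T. Ioannidou, Soliton solutions and nontrivial scattering in an
integrable chiral model in $(2+1)$ dimensions, J. Math. Phys. \textbf{37} (1996) 3422.
\bibitem{Anand} C.K. Anand, Ward's solitons, Geom. Topol. \textbf{1} (1997) 9;
Ward's solitons II: exact solutions, Canad. J. Math. \textbf{50} (1998) 1119.
\bibitem{DT07} B. Dai and C.-L. Terng, B\"acklund transformations, Ward solitons, and
unitons, J. Diff. Geom. \textbf{75} (2007) 57.
\bibitem{DMH07} A. Dimakis and F. M\"uller-Hoissen, Dispersionless limit of the
noncommutative potential KP hierarchy and solutions of the pseudodual chiral model in
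$2+1$ dimensions, arXiv:0706.1373.
\bibitem{DMH07b} A. Dimakis and F. M\"uller-Hoissen, From the Kadomtsev-Petviashvili
equation halfway to Ward's chiral model, arXiv:0712.3689.
\bibitem{Cole26} L.T. Cole, Higher-dimensional integrable scattering, arXiv:2609.04374.
\bibitem{McL26} T. McLoughlin, Classical solitons in anti-self-dual Yang-Mills theory,
arXiv:2610.27074.
\bibitem{YY21} B. Yang and J. Yang, Pattern transformation in higher-order lumps of the
Kadomtsev-Petviashvili I equation, arXiv:2110.00953.
\bibitem{CZ22} S. Chakravarty and M. Zowada, Classification of KPI lumps,
arXiv:2204.07872.
\bibitem{JL21} J. Jendrej and A. Lawrie, Soliton resolution for energy-critical wave
maps in the equivariant case, arXiv:2106.10738.
\bibitem{GL} P. G\'erard and E. Lenzmann, Global well-posedness and soliton resolution
for the half-wave maps equation with rational data, arXiv:2412.03351; The half-wave
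maps equation on the real line: global well-posedness in energy space and soliton
resolution, arXiv:2612.31120.
\bibitem{Uhl89} K. Uhlenbeck, Harmonic maps into Lie groups (classical solutions of the
chiral model), J. Diff. Geom. \textbf{30} (1989) 1.
\bibitem{Segal} G. Segal, Loop groups and harmonic maps, in \emph{Advances in Homotopy
Theory}, London Math. Soc. Lecture Note Ser. \textbf{139} (1989) 153.
\bibitem{Ward90} R.S. Ward, Classical solutions of the chiral model, unitons, and
holomorphic vector bundles, Commun. Math. Phys. \textbf{128} (1990) 319.
\bibitem{Lax59} P.D. Lax, Translation invariant spaces, Acta Math. \textbf{101} (1959)
163.
\bibitem{IM04} T. Ioannidou and N.S. Manton, The energy of scattering solitons in the
Ward model, arXiv:hep-th/0409168.
\bibitem{DP06} M. Dunajski and P. Plansangkate, Topology and energy of time dependent
unitons, arXiv:hep-th/0605185.
\bibitem{BC85} H. Brezis and J.-M. Coron, Convergence of solutions of $H$-systems or
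how to blow bubbles, Arch. Rational Mech. Anal. \textbf{89} (1985) 21.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry},
Springer, 1998.
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures},
Cambridge University Press, 1998.
\bibitem{HK26} S. Hwang and K. Kim, Construction of infinite time bubble tower
solutions to critical wave maps equation, arXiv:2603.01793.
\end{thebibliography}

\end{document}
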